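\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Competition between switching and simply diffusing populations in heterogeneous environments: optimal exclusion thresholds and persistence of the fastest diffuser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a model of Cantrell, Cosner and Yu in which a population that switches between two diffusion rates competes with an ecologically identical population that has a single rate. Suppose that the growth rate nowhere exceeds the sum of the switching rates. We show that the simple diffuser wins whenever its rate is at most the weighted harmonic mean of the other two, and loses whenever its rate is at least their weighted arithmetic mean. Both thresholds are optimal. At every rate strictly between them, suitable environments produce exclusion of either population, globally stable coexistence, and bistability. The bound on the growth rate is optimal for the first exclusion result and cannot be dropped from the second. Without it, we construct a time-independent environment in which the simple diffuser persists although it is faster than both modes of its competitor.
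\end{abstract}

\section{Introduction}

When two populations differ only in their diffusion rates, and their habitat is heterogeneous in space and constant in time, the slower one excludes the faster \cite{Hastings,Dockery}. He and Ni \cite{HN} classified the dynamics of a much larger family of two-species models. Many animals, however, alternate between slow and fast movement. Cantrell, Cosner and Yu studied such populations in \cite{CCY18}, and in \cite{CCY} they introduced the competition model
\begin{equation}\label{model}
\begin{aligned}
&u_t=d_1\Delta u-\alpha u+\beta v+u(m(x)-u-v-w)&&\text{in }(0,\infty)\times\Omega,\\
&v_t=d_2\Delta v+\alpha u-\beta v+v(m(x)-u-v-w)&&\text{in }(0,\infty)\times\Omega,\\
&w_t=d_3\Delta w+w(m(x)-u-v-w)&&\text{in }(0,\infty)\times\Omega,\\
&\partial_nu=\partial_nv=\partial_nw=0&&\text{on }(0,\infty)\times\partial\Omega.
\end{aligned}
\end{equation}
Here $\Omega\subset\R^N$ is a bounded $C^{2+\theta}$ domain, $m$ is H\"older continuous and non-constant, $0<d_1<d_2$, and $d_3,\alpha,\beta>0$. Initial data are continuous and nonnegative. We write
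\[
\sigma=\alpha+\beta,\quad p=\frac\beta\sigma,\quad q=\frac\alpha\sigma,\qquad
d_H=\Big(\frac p{d_1}+\frac q{d_2}\Big)^{-1},\quad d_A=pd_1+qd_2,
\]
so that $d_1<d_H<d_A<d_2$.

The main theorem of \cite{CCY} (Theorem 4.6 there) assumes that $\int_\Omega m\ge0$ and $\max m<\sigma$. It provides constants $d_1<C_1\le C_2<d_A$, depending on the environment, such that $w$ excludes $(u,v)$ if $d_3<C_1$ and $(u,v)$ excludes $w$ if $d_3>C_2$. We know of no later improvement. The theorem leaves open how large $C_1$ is, what happens between the thresholds, and whether the hypotheses on $m$ are needed. The existence of coexistence states, and the uniqueness of the value of $d_3$ at which $w$ becomes invasible, are also left open in \cite{CCY}.

We prove that $d_1$ can be replaced by the harmonic mean $d_H$, assuming only that $\max m\le\sigma$ (Theorem \ref{main}). This is the best possible result of its kind. For each $d_3\in(d_H,d_A)$, exclusion of either population, globally stable coexistence and bistability all occur (Theorem \ref{four}). The invasion threshold need not be unique (Proposition \ref{three}), and the conclusion at $d_H$ fails if $\sigma$ is replaced by any larger bound on $m$ (Proposition \ref{sharp}).

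For $d_3\ge d_A$, and for every $m$, the steady states point to the extinction of $w$: there is no coexistence state, and the equilibrium with $w$ alone is unstable. It is therefore natural to conjecture that $w$ dies out for every $m$. We disprove this, even for $d_3>d_2$ (Theorem \ref{fast}). In our example the switching population oscillates spontaneously, and the resulting disturbances reward quick recolonization.

Several earlier works are related to this example. Hutson, Mischaikow and Pol\'a\v cik \cite{HMP} showed that an imposed periodic variation of $m$ can favor fast diffusion. Wang, Lam and Zhang \cite{WLZ} found selection for faster movement in a different two-state model, through the monotonicity of a principal eigenvalue. Girardin \cite{Gir} found oscillations in a three-component KPP system with constant coefficients. In our example the coefficients do not depend on time, all three components have the same ecology, and the elliptic eigenvalues predict the opposite outcome. We build the example on a network of patches and transfer it to a domain with thin channels, a device taken from Morita and Jimbo \cite{MJ}.

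Section 2 compares the principal eigenvalues of the two populations. Section 3 proves the exclusion theorem, and Section 4 treats $d_H<d_3<d_A$. Section 5 constructs the counterexample. The last section summarizes the results and states what remains open.

\section{Principal eigenvalues and steady states}

For $h\in C(\bar\Omega)$, let $\lambda(d,h)$ be the principal Neumann eigenvalue of $d\Delta+h$. Let $\Lambda(h)$ be that of
\begin{equation}\label{EP}
\Lambda U=d_1\Delta U+\alpha(V-U)+hU,\qquad
\Lambda V=d_2\Delta V+\beta(U-V)+hV .
\end{equation}
This is the eigenvalue problem for the switching population in the variables $u=pU$, $v=qV$. Both eigenvalues are simple, have positive eigenfunctions, and depend continuously on the coefficients. As observed in \cite{CCY}, problem \eqref{EP} is self-adjoint: $-\Lambda(h)$ is the minimum of
\[
Q_h(U,V)=\int_\Omega \big[pd_1|\nabla U|^2+qd_2|\nabla V|^2+\sigma pq(U-V)^2-h(pU^2+qV^2)\big]
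\]
subject to $\int_\Omega(pU^2+qV^2)=1$. Constant test functions show that $\lambda(d,h)$ and $\Lambda(h)$ are at least $\langle h\rangle$, the mean of $h$.

Put $\Phi=pU+qV$. Then $pU^2+qV^2=\Phi^2+pq(U-V)^2$, and expanding the squares verifies the identity
\begin{equation}\label{key}
\begin{aligned}
Q_h(U,V)={}&\int_\Omega\big(d_H|\nabla\Phi|^2-h\Phi^2\big)
+\frac{pq}{pd_2+qd_1}\int_\Omega|\nabla(d_1U-d_2V)|^2\\
&+pq\int_\Omega(\sigma-h)(U-V)^2 .
\end{aligned}
\end{equation}
Part (a) of the next lemma rests on \eqref{key}. Part (b) is the test function argument of \cite{CCY}.

\begin{lemma}\label{compare}
Let $h\in C(\bar\Omega)$, $h\not\equiv0$.
\begin{enumerate}
\item[(a)] If $h\le\sigma$, $d\le d_H$ and $\lambda(d,h)\le0$, then $\Lambda(h)<0$.
\item[(b)] If $d\ge d_A$ and $\Lambda(h)\le0$, then $\lambda(d,h)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\Lambda(h)\ge0$, with positive eigenfunction $(U,V)$. Then $Q_h(U,V)\le0$, while the three terms in \eqref{key} are nonnegative. So they all vanish. Hence $\Lambda(h)=0$, $d_1U-d_2V$ is constant, and $U=V$ on the open set $\{h<\sigma\}$. On that set $U$ is therefore locally constant, and \eqref{EP} gives $h=0$. Thus $h$ takes only the values $0$ and $\sigma$. By continuity $h\equiv\sigma$, which contradicts $\lambda(d,h)\le0$.

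(b) Suppose that $\lambda(d,h)\ge0$, with positive eigenfunction $\psi$. Then
\[
0\le Q_h(\psi,\psi)=\int_\Omega(d_A|\nabla\psi|^2-h\psi^2)\le0 .
\]
So $(\psi,\psi)$ is a minimizer, and it solves \eqref{EP} with $\Lambda=0$. Subtracting the two equations gives $\Delta\psi=0$, and then $h\equiv0$, a contradiction.
\end{proof}

We record some facts about nonnegative steady states. Let $M_0=\max\{\alpha,\beta,\max m\}$. The reaction term for $u$ equals $u(m-\alpha-u-w)+(\beta-u)v$, which is negative when $u>M_0$, and similarly for $v$ and $w$. Hence $[0,M]^3$ is invariant for $M\ge M_0$, and all steady states take values in $[0,M_0]^3$. By elliptic estimates they form a compact set, locally uniformly in the parameters.

To each steady state we attach the function
\[
h=m-u-v-w .
\]
Either $w\equiv0$, or $w>0$ and $\lambda(d_3,h)=0$. Either $u\equiv v\equiv0$, or $u,v>0$ and $\Lambda(h)=0$. Moreover $h\not\equiv0$, since otherwise $u,v,w$, and hence $m$, would be constant. A \emph{coexistence state} is a steady state with $u,v,w>0$.

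Let $w^*$ be the positive steady state of $w_t=d_3\Delta w+w(m-w)$ if $\lambda(d_3,m)>0$, and let $w^*=0$ otherwise. It attracts all positive solutions of that equation, and it is linearly stable when positive \cite{CCbook}. Put $E_w=(0,0,w^*)$. The linearization of \eqref{model} at $E_w$ is triangular. So if $w^*>0$, then $E_w$ is linearly stable when $\Lambda(m-w^*)<0$ and linearly unstable when $\Lambda(m-w^*)>0$.

By Lemma \ref{compare}(a), $E_w$ is stable for $d_3\le d_H$ if $m\le\sigma$. This bound on $m$ cannot be relaxed.

\begin{proposition}\label{sharp}
Fix any $\Omega,d_1,d_2,\alpha,\beta$.
\begin{enumerate}
\item[(i)] If $d_3=d_H$ and $M>\sigma$, there is a smooth $m$ with $\int_\Omega m>0$ and $\max m<M$ for which $E_w$ is linearly unstable.
\item[(ii)] If $d_3>d_1$, there is a smooth $m>0$ for which $E_w$ is linearly unstable.
\end{enumerate}
\end{proposition}

\begin{proof}
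(i) Take $M'\in(\sigma,M)$. The function $\zeta_*=\frac{M'}{2N}(1-|x|^2)_+$ satisfies $-\Delta\zeta_*\le M'$ in the sense of distributions, and $2\int\zeta_*|\nabla\zeta_*|^2=M'\int\zeta_*^2$. A sufficiently fine mollification $\zeta_0\ge0$ therefore satisfies $-\Delta\zeta_0\le M'$ and
\[
\int(\sigma+\Delta\zeta_0)\zeta_0^2=\sigma\int\zeta_0^2-2\int\zeta_0|\nabla\zeta_0|^2<0 .
\]
For $x_0\in\Omega$ and small $\delta>0$, set $\zeta(x)=\delta^2\zeta_0((x-x_0)/\delta)$ and
\[
U=1+\zeta/d_1,\qquad V=1+\zeta/d_2,\qquad \Phi=1+\zeta/d_H,\qquad h=-\Delta\zeta/\Phi .
\]
Then $d_H\Delta\Phi+h\Phi=0$ and $h\le M'$. The first two terms of \eqref{key} vanish. The third is a positive multiple of
\[
\int_\Omega(\sigma-h)\zeta^2=\delta^{N+4}\Big[\int(\sigma+\Delta\zeta_0)\zeta_0^2+o(1)\Big]<0 .
\]
Thus $\Lambda(h)>0$. Let $m=h+c\Phi$ with $c=(M-M')/2$. Then $w^*=c\Phi$ and $m-w^*=h$. For small $\delta$ we also have $\max m<M$ and $\int_\Omega m>0$.

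(ii) Choose a smooth $\psi>0$, constant near $\partial\Omega$, with $(d_3-d_1)\int|\nabla\psi|^2>\alpha\int\psi^2$. For $h=-d_3\Delta\psi/\psi$ we have $Q_h(\psi,0)<0$. Take $m=h+c\psi$ with $c$ large.
\end{proof}

\section{Competitive exclusion in the monotone case}

In this section and the next we assume

\medskip
\noindent(H)\quad $m$ is non-constant and $\max_{\bar\Omega}m\le\alpha+\beta$.

\begin{lemma}\label{absorb}
The region $\{0\le u\le\beta,\ 0\le v\le\alpha,\ w\ge0\}$ is invariant, and every solution satisfies $u<\beta$ and $v<\alpha$ for large $t$.
\end{lemma}

\begin{proof}
The function $y=u-\beta$ solves
\[
y_t=d_1\Delta y-(\sigma-m+u+v+w)y-\beta(\sigma-m+w).
\]
So $y\le0$ is preserved. If $C$ bounds $\sigma-m+u+v+w$, then Duhamel's formula and the comparison principle give
\[
y(t)\le\|y(0)\|_\infty\, e^{t(d_1\Delta+m-\sigma)}1-\beta\int_0^te^{s(d_1\Delta-C)}(\sigma-m)\,ds .
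\]
Since $\sigma-m\ge0$ and $\sigma-m\not\equiv0$, the first term tends to zero, and the integral has a positive lower bound for $t\ge1$. The argument for $v$ is the same.
\end{proof}

In this region \eqref{model} preserves the order used in \cite{CCY}, in which $(u,v,w)$ increases when $u$ and $v$ increase and $w$ decreases. The subsystem with $w=0$ is cooperative, irreducible and strictly subhomogeneous there. The threshold theorem for such systems (see \cite[Section 2.3]{Zhao} and \cite[Sections 2 and 4]{CCY}) gives a steady state $(u^*,v^*)$ that attracts all its nonzero solutions. This state is positive if $\Lambda(m)>0$ and zero otherwise.

Put $E_{uv}=(u^*,v^*,0)$. A positive $(u^*,v^*)$ is a strict supersolution of the linearized subsystem, so it is linearly stable in that subsystem. Hence $E_{uv}$ is then linearly stable or unstable according as $\lambda(d_3,m-u^*-v^*)$ is negative or positive. If $\int_\Omega m\ge0$, then $u^*$, $v^*$ and $w^*$ are all positive.

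The next lemma is standard in the theory of competitive systems. We include the short proof.

\begin{lemma}\label{mono}
\begin{enumerate}
\item[(a)] Suppose that there is no coexistence state, and that $u^*=0$ or $\lambda(d_3,m-u^*-v^*)>0$. Then $E_w$ attracts all solutions with $w(0)\not\equiv0$.
\item[(b)] Suppose that there is no coexistence state, and that $w^*=0$ or $\Lambda(m-w^*)>0$. Then $E_{uv}$ attracts all solutions with $(u,v)(0)\not\equiv0$.
\item[(c)] Suppose that $E_w$ and $E_{uv}$ are nonzero and linearly unstable, and that there is exactly one coexistence state. Then it is stable and attracts all positive solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u^*>0$ and $\lambda(d_3,m-u^*-v^*)>0$, with eigenfunction $\psi>0$. For small $\eta>0$ and all small $\epsilon>0$, the triple $((1+\eta)u^*,(1+\eta)v^*,\epsilon\psi)$ is an upper solution lying in the region of Lemma \ref{absorb}. Its orbit decreases to a steady state with $w>0$ \cite[Chapter 7]{Smith}. By comparison with the subsystem, any solution with $w(0)\not\equiv0$ lies below such a triple at some time.

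Similarly, suppose that $w^*>0$ and $\Lambda(m-w^*)>0$, with eigenfunction $(U,V)$. Then any solution with $(u,v)(0)\not\equiv0$ lies at some time above a lower solution $(\epsilon pU,\epsilon qV,(1+\eta)w^*)$. The orbit of the latter increases to a steady state with $u,v>0$.

In case (a), either $u^*=0$ or the upper orbit tends to $E_w$. Either way $(u,v)\to0$. Comparison with the logistic equations with growth rates $m$ and $m-\eta$, for arbitrarily small $\eta$, then gives $w\to w^*$. Case (b) is symmetric. In case (c) the upper and lower limits are ordered, so both are coexistence states and they coincide. That state lies in the interior of the order interval between a lower and an upper solution, so it is also stable.
\end{proof}

\begin{theorem}\label{main}
Under (H) there are constants $d_H<C_1\le C_2<d_A$ with the following properties.
\begin{enumerate}
\item[(i)] If $d_3<C_1$, and in particular if $d_3\le d_H$, then $E_w$ is globally asymptotically stable among solutions with $w(0)\not\equiv0$.
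\item[(ii)] If $d_3>C_2$, and in particular if $d_3\ge d_A$, then $E_{uv}$ is globally asymptotically stable among solutions with $(u,v)(0)\not\equiv0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the set of $d_3>0$ for which some nonnegative steady state satisfies $\lambda(d_3,h)\le0\le\Lambda(h)$. By compactness of the steady states, this set is closed in $(0,\infty)$. By Lemma \ref{compare}(a) it is disjoint from $(0,d_H]$. Hence it is disjoint from $(0,C_1)$ for some $C_1$ slightly larger than $d_H$.

Let $d_3<C_1$. There is no coexistence state, since both eigenvalues would vanish at one. If $u^*>0$, then $\Lambda(m-u^*-v^*)=0$, so $\lambda(d_3,m-u^*-v^*)>0$. Lemma \ref{mono}(a) now gives global attraction. Since $\lambda(d_3,m-w^*)\le0$, we also have $\Lambda(m-w^*)<0$. If $w^*>0$, this is linear stability. If $w^*=0$, stability follows because solutions are dominated by those of the linearization at zero, whose principal eigenvalues are nonpositive.

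Part (ii) follows in the same way from Lemmas \ref{compare}(b) and \ref{mono}(b), using the condition $\Lambda(h)\le0\le\lambda(d_3,h)$.
\end{proof}

\begin{remark}
For $d_1<d_3<d_2$, the theorem gives explicit conditions on the switching rates:
\[
w\text{ wins if }\ \frac\beta\alpha\le\frac{d_1}{d_2}\cdot\frac{d_2-d_3}{d_3-d_1},
\qquad
(u,v)\text{ wins if }\ \frac\beta\alpha\ge\frac{d_2-d_3}{d_3-d_1}.
\]
In \cite[Theorem 5.3]{CCY} the first conclusion is obtained for $\beta$ below an unspecified constant.
\end{remark}

\section{Dynamics for intermediate diffusion rates}

We now take $\Omega$ to be an interval of length $\pi/\sqrt\mu$. We rescale it to $(0,\pi)$, so that $\Delta$ becomes $\mu\partial_x^2$. Fix $m_0\in(0,\sigma)$, and let $m$ be uniformly close to $m_0$.

For $h$ near $0$ in $C[0,\pi]$, let $\psi$ and $(U,V)$ be the eigenfunctions for $\lambda(h):=\lambda(d_3,h)$ and $\Lambda(h)$, normalized by $\langle\psi\rangle=\langle\Phi\rangle=1$. They depend smoothly on $(h,\mu)$ and equal $1$ at $h=0$. Integrating the equations gives
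\begin{equation}\label{means}
\lambda(h)=\langle h\psi\rangle,\qquad\Lambda(h)=\langle h\Phi\rangle .
\end{equation}
Let $n\ge1$ and $\xi_n=\mu n^2$. At $h=0$, the derivative of $(U,V)$ in the direction $\cos nx$ is
\begin{equation}\label{UV}
\frac{(d_2\xi_n+\sigma,\ d_1\xi_n+\sigma)}{\xi_n(d_1d_2\xi_n+\sigma d_A)}\cos nx .
\end{equation}
The derivatives of $\psi$ and $\Phi$ are $a_n\cos nx$ and $b_n\cos nx$, where
\[
a_n=\frac1{d_3\xi_n},\qquad b_n=\frac1{D(\xi_n)\xi_n},\qquad
D(\xi)=\frac{d_1d_2\xi+\sigma d_A}{(pd_2+qd_1)\xi+\sigma}.
\]
Note that $D'<0$, $D(0)=d_A$ and $D(\infty)=d_H$. Thus the switching population responds to coarse features of the habitat as if it had diffusion rate $d_A$, and to fine features as if it had rate $d_H$. For $s\in[0,1]$, put
\[
c_n(s)=1+m_0\big(sa_n+(1-s)b_n\big).
\]

\begin{lemma}\label{reduce}
For $m$ near $m_0$, locally uniformly in $\mu$, and for $s\in[0,1]$, the equations
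\begin{equation}\label{LS}
h+R\,[s\psi+(1-s)\Phi]=m,\qquad s\lambda(h)+(1-s)\Lambda(h)=0
\end{equation}
have a unique solution $(h,R)$ near $(0,m_0)$ in $C[0,\pi]\times\R$. It is smooth in $(s,m,\mu)$. The function $F(s)=\lambda(h)-\Lambda(h)$ satisfies
\[
F(0)=\lambda(d_3,m-u^*-v^*),\qquad F(1)=-\Lambda(m-w^*),
\]
and its zeros in $(0,1)$ correspond bijectively to the coexistence states. If $m=m_0+\epsilon\sum_{n\ge1} g_n\cos nx$, with a finite sum, then in $C^1[0,1]$
\begin{equation}\label{F2}
F=\frac{\epsilon^2}2F_2+O(\epsilon^3),\qquad F_2(s)=\sum_n\frac{g_n^2(a_n-b_n)}{c_n(s)^2}.
\end{equation}
\end{lemma}

\begin{proof}
The linearization of \eqref{LS} at $(0,m_0)$ is a compact perturbation of the identity. It multiplies $\cos nx$ by $c_n(s)>0$, and on constants it acts by $(h,R)\mapsto(h+R,h)$. So it is injective, hence invertible, and the implicit function theorem applies.

The triple $R((1-s)pU,(1-s)qV,s\psi)$ is a steady state exactly when $s=0$, $s=1$ or $F(s)=0$. Conversely, every nonzero steady state has this form with $R=\langle u+v+w\rangle$ and $s=\langle w\rangle/R$, and it satisfies \eqref{LS}. We must check that its $h$ is small. We have $\langle h\rangle\le0$, because one of the two eigenvalues vanishes. Integrating the sum of the three equations gives $\langle h(m-h)\rangle=0$. Therefore $\langle h^2\rangle\le\langle h(m-m_0)\rangle$, and so $\|h\|_2\le\|m-m_0\|_2$. By compactness of the steady states, $h\to0$ uniformly and $R\to m_0$ as $m\to m_0$.

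Finally, $h=\epsilon\sum g_nc_n^{-1}\cos nx+O(\epsilon^2)$, and $F=\langle h(\psi-\Phi)\rangle$ by \eqref{means}. This gives \eqref{F2}.
\end{proof}

Observe that
\begin{equation}\label{decr}
F_2'(s)=-2m_0\sum_n\frac{g_n^2(a_n-b_n)^2}{c_n(s)^3}\le0 .
\end{equation}
Bistability requires $F(0)<0<F(1)$, so we must look for it at higher order.

\begin{lemma}\label{bistable}
Let $d_H<d_3<d_A$. There are $\mu>0$ and a smooth non-constant $m$, arbitrarily near $m_0$, such that $F'>0$ on $[0,1]$ and $F(1/2)=0$.
\end{lemma}

\begin{proof}
Define $\mu_0$ by $D(\mu_0)=d_3$, and take
\[
m=m_0+\epsilon\cos x+\gamma\epsilon^2\cos2x,\qquad \mu=\mu_0+O(\epsilon^2).
\]
At $\mu_0$ we have $a_1=b_1$ and $a_2\ne b_2$. In particular $c_1$ does not depend on $s$. With all coefficients evaluated at $\mu_0$, expansion of \eqref{LS} gives $R=m_0+O(\epsilon^2)$ and, up to errors $O(\epsilon^3)$ that may be differentiated in $s$,
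\begin{align*}
h&=\epsilon c_1^{-1}\cos x+\epsilon^2\big(\eta_0(s)+\eta(s)\cos2x\big),\\
\psi&=1+\epsilon a_1c_1^{-1}\cos x+\epsilon^2(a_2\eta+A)\cos2x,\\
\Phi&=1+\epsilon a_1c_1^{-1}\cos x+\epsilon^2(b_2\eta+B)\cos2x .
\end{align*}
The constants $A$ and $B$ come from the second derivatives of $\psi$ and $\Phi$ at $h=0$ in the direction $c_1^{-1}\cos x$. They do not depend on $s$ or $\gamma$. The coefficient of $\epsilon^2\cos2x$ in \eqref{LS} gives
\[
c_2(s)\eta+m_0\big(sA+(1-s)B\big)=\gamma .
\]
Put $X(s)=(a_2-b_2)\eta+A-B$. Differentiating in $s$, we obtain $c_2\eta'=-m_0X$, and hence $(c_2X)'=0$. The constant $c_2X$ is an affine function of $\gamma$ with slope $a_2-b_2\ne0$.

By \eqref{UV}, $pq(U-V)^2=\epsilon^2Y(1+\cos2x)+O(\epsilon^3)$, where $Y>0$ does not depend on $s$ or $\gamma$. The first variation formula for a simple eigenvalue now gives
\begin{align*}
F'(s)&=\left\langle\left(\frac{\psi^2}{\langle\psi^2\rangle}-\frac{\Phi^2+pq(U-V)^2}{\langle\Phi^2+pq(U-V)^2\rangle}\right)\partial_sh\right\rangle\\
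&=\frac{\epsilon^4}2(2X-Y)\eta'+O(\epsilon^5)
=\frac{\epsilon^4m_0}{2c_2}X(Y-2X)+O(\epsilon^5).
\end{align*}
Fix $\gamma$ so that $c_2X=Y/4$. Since $c_2>1$, we get $F'>0$ on $[0,1]$ for small $\epsilon\neq0$.

It remains to choose $\mu$. The reflection $x\mapsto\pi-x$ shows that $F$ is even in $\epsilon$ for fixed $\mu$. Hence, uniformly for $\mu$ near $\mu_0$ and with coefficients now evaluated at $\mu$,
\[
F(1/2)=\frac{\epsilon^2(a_1-b_1)}{2c_1(1/2)^2}+O(\epsilon^4).
\]
Since $a_1-b_1$ has a simple zero at $\mu_0$, some $\mu=\mu_0+O(\epsilon^2)$ gives $F(1/2)=0$.
\end{proof}

\begin{theorem}\label{four}
Let $d_1<d_2$ and $\alpha,\beta>0$ be arbitrary, and let $d_H<d_3<d_A$. Each of the following occurs for some interval $\Omega$ and some smooth non-constant $m$ with $0<m<\alpha+\beta$.
\begin{enumerate}
\item[(i)] $E_w$ is globally asymptotically stable among positive solutions.
\item[(ii)] $E_{uv}$ is globally asymptotically stable among positive solutions.
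\item[(iii)] There is a unique coexistence state, and it is globally asymptotically stable among positive solutions.
\item[(iv)] There is a unique coexistence state, and both $E_w$ and $E_{uv}$ are linearly stable.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\mu$ small and then $n$ large, so that $D(\xi_n)<d_3<D(\xi_1)$. Then $a_1>b_1$ and $a_n<b_n$. Take $m=m_0+\epsilon(g_1\cos x+g_n\cos nx)$ with $\epsilon$ small.

If $(g_1,g_n)=(1,0)$, then $F>0$ on $[0,1]$ by \eqref{F2}. If $(g_1,g_n)=(0,1)$, then $F<0$. If $g_1,g_n\neq0$ are chosen so that $F_2(1/2)=0$, then \eqref{decr} gives $F'<0$ and $F(0)>0>F(1)$. Lemmas \ref{reduce} and \ref{mono} yield (i), (ii) and (iii) respectively. Lemmas \ref{reduce} and \ref{bistable} yield (iv).
\end{proof}

The same expansion settles the question of uniqueness raised in \cite[Remark 4.4]{CCY}.

\begin{proposition}\label{three}
Suppose that $d_A>9d_H$. There are an interval $\Omega$, a smooth $m$ with $0<m<\alpha+\beta$, and $d_H<d'<d''<d_A$ such that $E_w$ is linearly unstable for $d_3=d'$ and globally asymptotically stable for $d_3=d''$. In particular, $\Lambda(m-w^*)$ changes sign at least three times as $d_3$ increases.
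\end{proposition}

\begin{proof}
Take $m=m_0+\epsilon(\cos x+g_n\cos nx)$. For $d_3=d\in(D(\xi_n),D(\xi_1))$, the number $F_2(1)$ has the sign of $C-G(d)$, where
\[
C=\frac{\xi_1D(\xi_n)}{g_n^2\xi_nD(\xi_1)},\qquad
G(d)=\frac{d-D(\xi_n)}{D(\xi_1)-d}\left(\frac{\xi_1d+m_0}{\xi_nd+m_0}\right)^2 .
\]
As $\xi_1\to0$ and $\xi_n\to\infty$,
\[
(\log G)'(3d_H)\to\frac1{d_A-3d_H}-\frac1{6d_H}<0 .
\]
We can therefore fix $\mu$, $n$, $g_n$ and $d'<d''$ near $3d_H$ with $G(d')>C>G(d'')$. For small $\epsilon$ we then have $F(1)<0$ at $d'$. At $d''$, \eqref{decr} gives $F>0$ on $[0,1]$. Lemmas \ref{reduce} and \ref{mono} prove the first assertion. The second follows because, by Lemma \ref{compare}, $\Lambda(m-w^*)$ is negative at $d_H$ and positive at $d_A$.
\end{proof}

\section{Small switching rates and persistence of the fastest diffuser}

We now drop (H) and assume that $d_3>d_2$. Our example has three parts: a habitat in which short pulses of $u$ favor $w$, an oscillator, and a chain of patches that turns the oscillation into pulses. We build them on a network, with $\beta=0$.

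A \emph{network} consists of patches $j=1,\dots,J$, growth rates $m_j\in\R$, and rates $k_{ji}\ge0$. Its dynamics on $\R_+^{3J}$ are given by \eqref{model}, with $(\Delta z)_j$ replaced by $\sum_ik_{ji}(z_i-z_j)$. We say that patch $j$ \emph{reads} patch $i$ at rate $k_{ji}$. The network is \emph{reversible} if there are volumes $\omega_j>0$ for which the conductances $c_{ji}=\omega_jk_{ji}$ are symmetric. It is \emph{layered} if its patches can be divided into ordered blocks, each reversible by itself, so that no patch reads a later block.

A \emph{trap} is a nonempty compact set $\mathcal U\subset\R_+^{3J}$ such that every orbit starting in $\mathcal U$ lies in the interior of $\mathcal U$ at some positive time. Interiors and neighborhoods are relative to $\R_+^{3J}$.

\begin{lemma}\label{transfer}
Let $d_1,d_2,d_3,\alpha>0$. Suppose that for $\beta=0$ some layered network has a trap on which $\sum_jw_j>0$. Then there are $\beta>0$, a smooth bounded domain $\Omega\subset\R^3$, a smooth $m$ with $\int_\Omega m>0$, and a nonempty open set of positive initial data for which the solution of \eqref{model} satisfies $\inf_{t\ge0}\int_\Omega w>0$.
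\end{lemma}

\begin{proof}
By compactness, a trap $\mathcal U$ has the following property for some $\delta>0$ and $0<t_-<t_+$: each orbit starting in $\mathcal U$ reaches, at a time in $[t_-,t_+]$, a point whose $\delta$-neighborhood lies in $\mathcal U$. So traps survive small changes of the coefficients.

Multiply the volumes in the $l$-th block by $\eta^l$, with $\eta$ small. Whenever $j$ reads a patch $i$ of an earlier block, introduce the reverse rate $k_{ij}=\omega_jk_{ji}/\omega_i=O(\eta)$. The network is now reversible. Next add an isolated patch with $m=1$, whose volume is so large that $\sum\omega_jm_j>0$. The product of the trap with the set $\{u+v+w\le2\}$ for the new patch is again a trap. Finally, add small conductances between all pairs of patches, and make $\beta$ small and positive. Call the resulting trap $\mathcal U$.

Choose smooth bounded domains $B_j\subset\R^3$, with disjoint closures and volumes $\omega_j$, joined in pairs by disjoint straight segments of lengths $l_{ij}$. We require that the segments meet the closures of the $B_j$ only at their endpoints, and that the boundaries be flat and orthogonal to the segments near those points. This can be arranged by placing the $B_j$ far apart in general position.

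Thicken each segment to a circular cylinder with cross-sectional area $\epsilon^2c_{ij}l_{ij}$. Round the edges at its ends by adding sets of volume $O(\epsilon^3)$. Let $\Omega_\epsilon$ be the resulting smooth domain. Fix a smooth bounded $m$ on $\R^3$ that equals $m_j$ on $B_j$. Then $\int_{\Omega_\epsilon}m>0$ for small $\epsilon$. Consider \eqref{model} on $\Omega_\epsilon$ with $\epsilon^{-2}\Delta$ in place of $\Delta$. This is equivalent to \eqref{model} on $\Omega=\epsilon\Omega_\epsilon$.

Fix $M\ge M_0$ with $\mathcal U\subset[0,M)^{3J}$, and consider any solution with values in $[0,M]^3$. The constants below do not depend on this solution or on $\epsilon$. Multiplying the first equation by $u$ and integrating gives
\begin{equation}\label{energy}
\|\nabla u\|_{L^2((0,t_+)\times\Omega_\epsilon)}\le C\epsilon ,
\end{equation}
and the same holds for $v$ and $w$. Let $u_j$ be the mean of $u$ over $B_j$. By Poincar\'e's inequality, $u-u_j=O(\epsilon)$ in $L^2((0,t_+)\times B_j)$. By the trace embedding $H^1(B_j)\subset L^4(\partial B_j)$ and H\"older's inequality, the mean of $u$ over an end disc of a cylinder on $\partial B_j$ differs from $u_j$ by $O(\epsilon^{1/2})$ in $L^2(0,t_+)$.

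Test the equation with the function $\chi_j$ that equals $1$ on $B_j$, decreases linearly to $0$ along each adjacent channel, and vanishes elsewhere. The cylinder joining $B_i$ to $B_j$ contributes to $-\epsilon^{-2}\int\nabla u\cdot\nabla\chi_j$ exactly
\[
c_{ij}\big(\text{mean of $u$ over its end on $\partial B_i$}-\text{mean of $u$ over its end on $\partial B_j$}\big).
\]
By \eqref{energy}, the rounded edges contribute $O(\epsilon^{-2}\epsilon^{3/2}\epsilon)=O(\epsilon^{1/2})$ after integration in time. The channels have volume $O(\epsilon^2)$. Hence the vector $Z(t)=(u_j,v_j,w_j)_j$ of means satisfies the integral form of the network equations on $[0,t_+]$, up to an error $O(\epsilon^{1/2})$.

For small $\epsilon$, Gronwall's inequality shows that $Z(0)\in\mathcal U$ implies $Z(t)\in\mathcal U$ for some $t\in[t_-,t_+]$. Since $[0,M]^3$ is invariant, this can be repeated indefinitely. At the return times $\int w$ has a positive lower bound, and between them $\frac d{dt}\int w\ge-C\int w$. The conclusion holds for all data with values in $(0,M)^3$ and with $Z(0)$ in the interior of $\mathcal U$.
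\end{proof}

From now on $\beta=0$. In the next lemma a pulse of $u$ empties one patch, which is then recolonized disproportionately by $w$.

\begin{lemma}\label{pulse}
Let $d_3>d_2>0$. There are $\alpha,A,L,\delta>0$, a time $t_0>2L$, a reversible network with patches $0,1,2$, and a nonempty compact set $\mathcal B\subset\R^9_+$ on which all $w_j>0$, with the following property. Let $0\le d_1<\delta$ and $T>t_0+2L$. Let $f\ge0$ be continuous and $T$-periodic, with
\begin{equation}\label{shape}
|f(t)-A(1-t^2/L^2)_+|<\delta\ \text{ on }[-2L,2L],\qquad f=0\ \text{ on }[2L,T-2L].
\end{equation}
If $f(t)$ is added to the equation for $u_0$, then the flow from time $-t_0$ to time $T-t_0$ maps $\mathcal B$ into its interior.
\end{lemma}

\begin{proof}
Take $m_j=1$, volumes $(\omega_0,\omega_1,\omega_2)=(\kappa,1,1)$, conductances $c_{01}=\kappa^{-1}$, $c_{12}=L^{-2}$, $c_{02}=0$, and $\alpha=\kappa$. We will choose $L$ large and then $\kappa$ small. Put
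\[
\ell(t)=2\sqrt{(1-t^2/L^2)_+},\qquad f_0=\kappa^{-2}\ell^2,\qquad A=4\kappa^{-2}.
\]

\emph{Step 1: the dynamics without a source.} Let $S_j=u_j+v_j+w_j$. For $s\in[1/2,1]$, let $e_s$ be the equilibrium with $(u_j,v_j,w_j)=(0,1-s,s)$ for all $j$. It is the strict minimum point of the Volterra-type function
\[
\mathcal F_s=\frac1{2+\kappa}\sum_j\omega_j\big[S_j-1-s\log w_j-(1-s)\log v_j\big],
\]
where the last term is omitted if $s=1$. When $f=0$, we have for every $d_1\ge0$
\begin{equation}\label{lyap}
(2+\kappa)\frac{d\mathcal F_s}{dt}\le-\sum_j\omega_j(1-S_j)^2-sd_3\sum_{i<j}c_{ij}\frac{(w_i-w_j)^2}{w_iw_j}.
\end{equation}
So each $e_s$ is stable. Let $\mathcal B=\{\mathcal F_1\le\log2\}$. This set is compact and invariant, and all $w_j$ are positive on it.

On an $\omega$-limit set in $\mathcal B$, \eqref{lyap} forces $S_j=1$ and $w_0=w_1=w_2$. Then $\sum\omega_ju_j$ decays at rate $\alpha$ along a bounded entire orbit, so $u=0$. Hence every orbit in $\mathcal B$ tends to $\mathcal E=\{e_s:1/2\le s\le1\}$. By stability of the $e_s$ and compactness, the distance to $\mathcal E$ tends to zero uniformly on $\mathcal B$.

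\emph{Step 2: a limiting problem.} On $[-L,2L]$ consider
\begin{equation}\label{two}
\begin{aligned}
v_j'&=d_2L^{-2}(v_{3-j}-v_j)+h_jv_j,\\
w_j'&=d_3L^{-2}(w_{3-j}-w_j)+h_jw_j,
\end{aligned}\qquad j=1,2,
\end{equation}
where $h_1=1-\ell-S_1$, $h_2=1-S_2$ and $S_j=v_j+w_j$. The initial values are $(v_j,w_j)=(1-s,s)$. All components stay in $[0,1]$. We let $L\to\infty$; all estimates are uniform in $s\in[1/2,1]$.

Since $S_2'=S_2(1-S_2)+O(L^{-2})$, we have $h_2=O(L^{-2})$. Hence $(v_2,w_2)=(1-s,s)+O(L^{-1})$ throughout. Put
\[
\Theta(t)=\exp\int_{-L}^th_1,\qquad I=L^{-2}\int_{-L}^{2L}\frac{dt}{\Theta(t)} .
\]
For $0\le t\le1$ we have $\log\Theta(t)\le L+1-\pi L/2$, so $I\to\infty$. Variation of constants therefore gives
\[
(v_1,w_1)(2L)=\Theta(2L)\,I\,\big[(d_2(1-s),\,d_3s)+o(1)\big].
\]
Next, $w_1'\ge cL^{-2}-4w_1$ for some $c>0$, so $S_1(L)\ge c'L^{-2}$. On $[L,2L]$,
\[
S_1(1-S_1-CL^{-2})\le S_1'\le S_1(1-S_1)+CL^{-2},
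\]
and hence $S_1(2L)\to1$. It follows that
\[
w_1(2L)\to\frac{d_3s}{d_2(1-s)+d_3s}\ge\frac{d_3}{d_2+d_3}>\frac12 .
\]
We can thus fix $L$ so that, for all $s\in[1/2,1]$,
\begin{equation}\label{gain}
\frac12\sum_{j=1}^2(S_j-1-\log w_j)<\log2\quad\text{at }t=2L .
\end{equation}

\emph{Step 3: the limit $\kappa\to0$.} Return to the three patches, with $d_1=0$, $f=f_0$, and state $e_s$ at time $-L$. Then $u_1=u_2=0$ and $v_j,w_j\in[0,1]$. The function $y=\kappa u_0$ solves
\[
\kappa y'=\ell^2-y^2+O(\kappa)y,\qquad y(-L)=\ell(-L)=0 .
\]
For $\eta>0$ and small $\kappa$, a fixed smooth function between $\ell+\eta$ and $\ell+2\eta$ is an upper barrier for $y\geq0$. One between $\ell-2\eta$ and $\ell-\eta$ is a lower barrier. So $y\to\ell$ uniformly. Next,
\[
(v_0-v_1)'=-d_2(\kappa^{-2}+\kappa^{-1})(v_0-v_1)+O(\kappa^{-1}),
\]
so $v_0-v_1=O(\kappa)$. Likewise $w_0-w_1=O(\kappa)$. Adding the equations of patches $0$ and $1$ gives
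\[
(v_1+\kappa v_0)'=d_2L^{-2}(v_2-v_1)+v_1(1-\ell-v_1-w_1)+o(1),
\]
and similarly for $w$. Thus the solution in patches $1$ and $2$ converges to that of \eqref{two}. Since $\ell(2L)=0$, the contribution of patch $0$ to $\mathcal F_1$ at time $2L$ tends to zero. By \eqref{gain} we can fix $\kappa$ so that $\mathcal F_1<\log2$ at time $2L$, for every starting point in $\mathcal E$.

\emph{Step 4: conclusion.} The last inequality also holds for starting points near $\mathcal E$. By Step 1, there is $t_0>2L$ such that the flow from $-t_0$ to $2L$, with $d_1=0$ and $f=f_0$, maps $\mathcal B$ into $\{\mathcal F_1<\log2\}$. By compactness this remains true for $d_1<\delta$ and $f$ as in \eqref{shape}, if $\delta$ is small. On $[2L,T-t_0]$ there is no source, and $\mathcal F_1$ does not increase by \eqref{lyap}.
\end{proof}

Next we construct the oscillator. A periodic orbit is called \emph{linearly stable} if all its Floquet multipliers, except for the simple trivial one, lie in the open unit disc.

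\begin{lemma}\label{clock}
Let $\alpha>0$, $d_2=1<d_3$ and $d_1=\rho^2$. For small $\rho>0$ there is a layered network with a linearly stable periodic orbit on which $w=0$. In one patch, $u$ is a positive multiple of $X_\rho(\rho^6t)$, where $X_\rho>0$ has its maximum at $0$. As $\rho\to0$, $X_\rho$ converges in $C^2_{\rm loc}$, together with its period, to a periodic function with exactly one maximum point per period. That maximum is nondegenerate.
\end{lemma}

\begin{proof}
The first block is an \emph{empty patch}. It has $m=-1$, reads nothing, and rests at its stable equilibrium $0$. The second block consists of patches $1$ and $2$, with $k_{12}=\rho$ and $k_{21}=\rho^8$. Both also read the empty patch, so that patch $j$ has total rate $K_j$. Define $m_j$ and $K_j$ by
\begin{align*}
m_1-\alpha-\rho^2K_1&=r\rho^6,& m_1-K_1&=-\rho^2,\\
m_2-\alpha-\rho^2K_2&=-\rho^6,& m_2-K_2&=-\rho^6,
\end{align*}
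where $r$ is fixed below. Then $m_j,K_j\to\alpha$, so the rates to the empty patch are positive for small $\rho$. Set $w=0$, $\tau=\rho^6t$ and
\[
\alpha u_1=\rho^9x_1,\qquad \alpha u_2=\rho^{13}x_2,\qquad v_2=\rho^7x_3,\qquad v_1=\rho^6x_4 .
\]
Up to terms that are $\rho$ times polynomials in $(x,\rho)$, the equations become
\begin{equation}\label{slow}
\dot x_1=x_1(r-x_4),\quad \dot x_2=x_1-x_2,\quad \dot x_3=x_2-x_3,\quad \rho^4\dot x_4=x_3-x_4 .
\end{equation}
At $\rho=0$ the manifold $x_4=x_3$ is normally attracting. The flow on it is the classical logistic equation with a distributed delay. With $x_1=re^z$ it reads
\[
\dddot z+2\ddot z+\dot z+r(e^z-1)=0 .
\]

At $r=2$ the characteristic polynomial is $P(\nu)=(\nu^2+1)(\nu+2)$. To compute the Hopf normal form, substitute
\[
z=z_0|a|^2+\big(ae^{i\tau}+z_2a^2e^{2i\tau}+\text{c.c.}\big)+\cdots .
\]
The quadratic terms give $z_0=-2/P(0)=-1$ and $z_2=-1/P(2i)=(1-i)/12$. The resonant terms give
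\[
P'(i)\dot a=-(r-2)a-(2z_0+2z_2+1)|a|^2a,\qquad P'(i)=-2+4i .
\]
So $\frac d{d\tau}|a|=\frac{r-2}{10}|a|-\frac1{20}|a|^3$ to leading order, and the bifurcation is supercritical. Fix $r$ slightly above $2$. There is then a positive, linearly stable cycle. On it $z$ is, after normalization, $C^2$-close to a cosine, so it has a single nondegenerate maximum per period.

By Fenichel's theorem \cite{Fen}, a compact part of the attracting manifold persists for small $\rho$, and the flow on it depends on $\rho$ with any prescribed finite smoothness. Hence the cycle persists, depends smoothly on $\rho$, and is linearly stable in the variables $x$. Let $X_\rho$ be its first component, with a suitable phase. In the original time, the linearized equation for $(w_1,w_2)$ has matrix $\alpha(1-d_3)\,\mathrm{Id}+o(1)$. So the orbit is linearly stable in the full network.
\end{proof}

Fix such an oscillator, with period $T$. Write $X(t)=X_\rho(\rho^6t)$ and $g=(1+X)^{-1/2}$. We extend the network by appending patches one at a time, each reading only earlier ones. A \emph{signal} is a pair $(u_j(t),v_j(t))$ that occurs in some patch of such an extension, along a linearly stable nonnegative $T$-periodic solution that has $w=0$ and extends the given one. The linearization is block triangular, so stability can be checked one patch at a time. For the same reason, any two signals occur in a common extension.

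\begin{lemma}\label{signal}
For all $c\in\R$ and $R>0$, the pair $(R(c-g)_+,0)$ is a uniform limit of signals.
\end{lemma}

\begin{proof}
We use the following version of a classical fact (cf.\ \cite{FL}). Let $G_K(t,Z)$ be continuous and $T$-periodic in $t$, and suppose that $G_K\to G$ and $\partial_ZG_K\to\partial_ZG$ locally uniformly as $K\to\infty$. Let $Z^*(t)$ be a continuous periodic zero of $G$, at which all eigenvalues of $J(t)=\partial_ZG$ have negative real part. Then for large $K$ the equation $Z'=KG_K(t,Z)$ has an exponentially stable $T$-periodic solution, which tends uniformly to $Z^*$ and attracts the solution starting at $Z^*(0)$.

To see this, choose a smooth periodic positive definite matrix $P(t)$ with $PJ+J^{\top}P\le-\mathrm{Id}$. Take a tube of small radius in the $P$-norm around a smooth periodic curve that is much closer to $Z^*$ than that radius. For large $K$ the tube is positively invariant, and the flow in it contracts the $P$-norm. The period map is then a contraction, which proves the fact.

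Let $\mathcal A$ be the uniform closure of the set of signals, and let
\[
\mathcal S=\{(a,b): R(a,b)\in\mathcal A\text{ for all }R>0\}.
\]
Append a patch with $m=K\mu$ that reads two signals at rates $K\theta$ and $K(1-\theta)$. Denote the corresponding convex combination of these signals by $R(a,b)$. In the variables $(u,v,w)=R(U,V,W)$, the new patch obeys
\begin{equation}\label{gate}
\begin{aligned}
K^{-1}U'&=d_1(a-U)+HU-\alpha U/K,\\
K^{-1}V'&=d_2(b-V)+HV+\alpha U/K,\\
K^{-1}W'&=(H-d_3)W,\qquad\qquad H=\mu-(R/K)(U+V+W).
\end{aligned}
\end{equation}
The set $\{U,V\ge0,\ W=0\}$ is closed and invariant, so it contains the periodic solutions obtained below.

\emph{Step 1: linear operations.} Take $R=1$ and $\mu<d_1$, and let $K\to\infty$. The case $\mu=0$ shows that $\mathcal A$ is convex. The general case shows that $\mathcal A$ is invariant under
\[
L_\mu(a,b)=\Big(\frac{d_1a}{d_1-\mu},\frac{d_2b}{d_2-\mu}\Big).
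\]
The empty patch gives $0\in\mathcal A$. Hence $\mathcal S$ is a closed convex cone, invariant under $L_\mu$.

If $(a,b)\in\mathcal A$ and $C>0$, then $C(1-\mu/d_1)L_\mu(a,b)\in\mathcal A$ for $\mu$ near $d_1$. Letting $\mu\uparrow d_1$, we find that $(a,0)\in\mathcal S$. In particular $(X,0)\in\mathcal S$. If $(a,b)\in\mathcal S$, then iterating $L_{-1}$ and rescaling shows that $(0,b)\in\mathcal S$, because $d_1/(d_1+1)<d_2/(d_2+1)$.

We also have $(0,1)\in\mathcal S$. Indeed, let a patch with $m=R+d_2k$ read the empty patch at a rate $k>0$ with $(d_2-d_1)k<\alpha$. It has the equilibrium $(0,R,0)$, whose eigenvalues $(d_2-d_1)k-\alpha$, $-R$ and $(d_2-d_3)k$ are negative.

\emph{Step 2: a nonlinear operation.} Let $(a,b)\in\mathcal S$ with $a,b>0$, and let $\mu\in\R$. In \eqref{gate} take $R=K$, and use signals $K(a_K,b_K)$ with $(a_K,b_K)\to(a,b)$. The limiting right side vanishes at $W=0$ and
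\[
(U,V)=N_\mu(a,b):=\Big(\frac{d_1a}{d_1-H},\frac{d_2b}{d_2-H}\Big),
\]
where $H<d_1$ is the unique root of $H+U+V=\mu$. The Jacobian there has the eigenvalue $H-d_3<0$ and the block
\[
\begin{pmatrix}H-d_1-U&-U\\-V&H-d_2-V\end{pmatrix},
\]
which has negative trace and positive determinant. We obtain signals $K(U_K,V_K)$ with $(U_K,V_K)\to N_\mu(a,b)$. Since $\mathcal A$ is closed and convex and contains $0$, it follows that $N_\mu(a,b)\in\mathcal S$.

\emph{Step 3: the threshold.} As $n\to\infty$,
\[
n^{-1/2}N_0(nX/d_1,\,n/d_2)\to(Xg,g).
\]
So $(0,g)\in\mathcal S$ by Step 1. For $\eta>0$, let
\[
(U,V)=N_{d_1+c}\big(\eta X,(1-d_1/d_2)g\big)\in\mathcal S,
\]
and put $y=d_1-H>0$. Then
\[
Uy=\eta d_1X,\qquad U=c-g+y+\frac{gy}{d_2-d_1+y}.
\]
Thus $\min\{U,y\}=O(\sqrt\eta)$ and $0\le U-(c-g)\le Cy$. Hence $U\to(c-g)_+$ uniformly as $\eta\to0$. By Step 1, $((c-g)_+,0)\in\mathcal S$.
\end{proof}

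\begin{theorem}\label{fast}
Let $0<d_2<d_3$ and $\alpha>0$. For every sufficiently small $d_1>0$, there are $\beta>0$, a smooth bounded domain $\Omega\subset\R^3$, and a smooth non-constant $m$ with $\int_\Omega m>0$, such that the solutions of \eqref{model} satisfy
\[
\inf_{t\ge0}\int_\Omega w(t,x)\,dx>0
\]
for a nonempty open set of positive initial data. None of these solutions converges to a steady state.
\end{theorem}

\begin{proof}
By dilating space we may assume that $d_2=1$. Multiplying $u,v,w,m,\alpha,\beta$ by a common factor, and rescaling $t$ and $x$ accordingly, leaves the $d_i$ unchanged. So we may assume that $\alpha$ is the number in Lemma \ref{pulse}. Let $A,L,\delta,t_0,\mathcal B$ be as in that lemma.

Take the oscillator of Lemma \ref{clock} with $\rho=\sqrt{d_1}$, and put
\[
f(t)=A\,\frac{(g(L)-g(t))_+}{g(L)-g(0)} .
\]
As $\rho\to0$ we have $T\to\infty$. Also $g(t)-g(0)=\rho^{12}t^2(c_0+o(1))$ on $[-2L,2L]$, for some $c_0>0$. As a function of $\rho^6t$, $g$ is convex on a fixed neighborhood of its minimum point, and it stays away from its minimum value on the rest of the period. Hence $g>g(L)$ on $[2L,T-2L]$. Therefore $d_1$, $T$ and $f$ satisfy the hypotheses of Lemma \ref{pulse} for all small $\rho$. Fix such a $\rho$.

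Let $\eta>0$. By Lemma \ref{signal}, there is a signal $(a,b)$ within distance $1$ of $(f/(d_1\eta),0)$. Let $\Gamma(t)$ be the periodic solution of the network that produces it. Add the three patches of Lemma \ref{pulse} as a last block, and let patch $0$ read this signal at rate $\eta$. This adds
\[
\eta\big(d_1(a-u_0),\ d_2(b-v_0),\ -d_3w_0\big)=(f,0,0)+O(\eta)
\]
to the equations of patch $0$. For small $\eta$, the flow of the last block driven by $\Gamma$ over $[-t_0,T-t_0]$ therefore still maps $\mathcal B$ into its interior.

Near $\Gamma(-t_0)$, follow the flow of the earlier blocks for a time close to $T$, until it meets a fixed transversal hyperplane through $\Gamma(-t_0)$. Since $\Gamma$ is linearly stable, the derivative of this map at $\Gamma(-t_0)$ has spectral radius less than one. In a suitable norm, the map thus sends every small closed ball about $\Gamma(-t_0)$ into its interior. Let $\mathcal N$ be the nonnegative part of such a ball. If the ball is small enough, then $\mathcal N\times\mathcal B$ is a trap, by continuous dependence. Lemma \ref{transfer} now gives the first assertion. The function $m$ is non-constant because it takes the values $1$ and $-1$.

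Suppose that one of these solutions converges to a steady state. That state has $w>0$. Since $d_3>d_A$, Lemma \ref{compare}(b) gives $\Lambda(h)>0$ for it. For small $\eta>0$ and large $t$, the pair $(u,v)$ is then a positive supersolution of the linear switching system with potential $h-\eta$, and $\Lambda(h-\eta)>0$. So $(u,v)$ is unbounded, which is impossible.
\end{proof}

\section{Conclusions}

When $\max m\le\alpha+\beta$, the movement parameters determine the winner in every environment if and only if $d_3\notin(d_H,d_A)$. Between the two means the outcome depends on the spatial scale of the habitat. For weak heterogeneity, coarse variation favors the simple diffuser, fine variation favors the switching population, and a mixture of scales can support both. The outcome can also depend on the initial data. Increasing $d_3$ can even turn an invasible population into the global winner.

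Without a bound on $m$, exclusion by the simple diffuser can fail for every $d_3>d_1$. Exclusion of the simple diffuser can fail even for $d_3>d_2$. The latter failure cannot be detected from the steady states, because it is caused by temporal variation that the community generates itself.

Two questions remain. First, Theorem \ref{fast} uses a special three-dimensional domain and small $d_1$ and $\beta$. We do not know whether the same behavior occurs on an interval or with comparable switching rates. Second, we have not decided whether $w$ wins for every $m$ when $d_3\le d_1$. For $\alpha=\beta=0$ and $d_3<d_1$, this becomes the three-species case of the problem posed in \cite{Dockery}. Partial results on that problem are given in \cite{CL}, and it is reported as open in \cite{DBR}. Our oscillator needs $\alpha>0$ and a fast $w$, so it does not settle that problem.

\end{document}
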